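\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\A}{{\cal A}}
\newcommand{\Ran}{\mathrm{Ran}\,}
\newcommand{\spec}{\mathrm{sp}\,}
\renewcommand{\Im}{\mathrm{Im}}

\begin{document}

\title{\Large {\bf Microcausality of Moyal commutators and translation invariance of states for quantum fields on noncommutative spacetime}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the states in which the expectation values of Moyal commutators vanish at spacelike separation. For space-space noncommutativity we prove that, in free and interacting theories alike, a locally normal state has this property for all local observables if and only if it is invariant under translations in the noncommuting directions. For arbitrary $\theta^{\mu\nu}$ we prove the same criterion for all locally normal states of the free scalar field, and for those states of an interacting theory which approach the vacuum at spatial infinity. For the linear operator of the massive free field we derive a sum rule. It shows that the vacuum is the only microcausal state of finite mean particle number.
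\end{abstract}

~~~ PACS numbers: 11.10.Nx, 11.10.Cd, 03.70.+k

\section{Introduction}

The idea that spacetime coordinates fail to commute at short distances goes back to Snyder [1]. It is supported by gravitational limits on localization [2] and by open string theory in a background $B$-field [3]. Field theories on such a spacetime are usually written with the Moyal star-product [4], and one has to ask what becomes of microcausality.

Ma [5] proposed to test microcausality on the expectation values of Moyal commutators. He found that the linear operators of the free scalar field pass this test in the vacuum and in states with sharp occupation numbers of sharp momenta. Certain off-diagonal matrix elements of the same commutator, on the other hand, are known to be acausal (see Sec. VI). This leaves open which states pass the test, and what happens for nonlinear observables and interacting fields. We show that the deciding property is translation invariance of the state along the noncommuting directions. That this is sufficient is elementary. The content of this paper is that it is necessary.

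In Sec. II we define the Moyal commutators of local observables and turn microcausality into an identity for the Fourier components of a state. In Sec. III we prove the criterion for space-space noncommutativity, with no assumption on the dynamics or on the behavior of the state at infinity. In Sec. IV we treat time-space noncommutativity. In Sec. V we return to the linear operators and the Feynman propagator. In Sec. VI we compare with earlier work and describe the case that remains open.

\section{Moyal commutators of local observables and their expectation values}

The coordinates satisfy
\begin{equation}
[x^\mu,x^\nu]=i\theta^{\mu\nu}
\end{equation}
with $\theta$ real, constant and antisymmetric. The metric is $(+,-,-,-)$. We write $(\theta P)^\mu=\theta^{\mu\nu}P_\nu$ and $p\times q=p\cdot\theta q$. The noncommuting directions form the subspace $\Ran\theta$.

We describe the field theory by its bounded local observables [6], and assume the following.
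\begin{itemize}
\item[(A1)] To each double cone $O$ belongs a von Neumann algebra $\A(O)$ on a fixed Hilbert space. The algebras increase with $O$, and those of spacelike separated double cones commute.
\item[(A2)] Translations act by $\alpha_x(A)=U(x)AU(x)^{-1}$, with $U$ a strongly continuous unitary representation, and $\alpha_x\A(O)=\A(O+x)$.
\item[(A3)] Each $\A(O)$ contains $2\times2$ matrix units: $e_{ij}^*=e_{ji}$, $e_{ij}e_{kl}=\delta_{jk}e_{il}$, $e_{11}+e_{22}=1$.
\end{itemize}
Assumption (A3) excludes classical theories. It is automatic in a nontrivial vacuum representation with unique vacuum, spectrum condition and weak additivity, in particular for the free field. There, by Borchers' theorem [7], every nonzero projection of $\A(O_1)$ is equivalent to $1$ in $\A(O)$ when $\overline{O_1}\subset O$. A projection $E\neq0,1$ is then equivalent to $1-E$, which gives the $e_{ij}$.

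A state $\omega$ is {\it locally normal} if its restriction to each $\A(O)$ is given by a density matrix. All states below are locally normal. They need not have finite total energy, and they may be thermal, periodic or far from equilibrium.

We write $A\perp B$ if $A$ and $B$ belong to double cones whose closures are spacelike separated. A {\it wedge} $R$ is a Lorentz transform of the open convex cone $\{x^1>|x^0|\}$. Every spacelike vector lies in some wedge. Every compact subset of $R$ lies in a double cone whose closure is in $R$. Hence $A\perp B$ if $A$ and $B$ are products of observables localized in compact subsets of $R+c$ and $-R+c$ respectively.

A local observable is {\it smooth} if $x\mapsto\alpha_x(A)$ is $C^\infty$ in norm. For $\rho\in C_c^\infty(\mathbb R^4)$ with $\rho\geq0$ and $\int\rho=1$, the operator
\begin{equation}
A^\rho=\int d^4x\,\rho(x)\,\alpha_x(A)
\end{equation}
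is smooth. It tends strongly to $A$ as the support of $\rho$ shrinks to the origin.

Put $A(x)=\alpha_x(A)$. For local $A$ and $B$ the function $\omega(A(x)B(y))$ is bounded and continuous. The star-product at different points [4,5,8] is
\begin{equation}
\omega(A(x)\star B(y))=\exp\Big(\frac i2\theta^{\mu\nu}\frac{\partial}{\partial x^\mu}\frac{\partial}{\partial y^\nu}\Big)\,\omega(A(x)B(y)).
\label{star}
\end{equation}
The exponential multiplies the Fourier component $e^{ipx+iqy}$ by $e^{-\frac i2p\times q}$, so Eq. (\ref{star}) defines a tempered distribution. The Moyal commutator is $[A(x),B(y)]_\star=A(x)\star B(y)-B(y)\star A(x)$. We call $\omega$ {\it microcausal} if, for all $A\in\A(O_1)$ and $B\in\A(O_2)$,
\begin{equation}
\omega([A(x),B(y)]_\star)=0\quad\mbox{where $\overline{O_1}+x$ is spacelike to $\overline{O_2}+y$.}
\label{mc}
\end{equation}

Use the variables $\xi=x-y$ and $y$. Then $e^{ipx+iqy}=e^{ip\xi+iPy}$ with $P=p+q$, and
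\begin{equation}
p\times q=p\cdot b,\qquad b=b(P)=\theta P.
\label{b}
\end{equation}
Suppose that $\omega$ is invariant under translations in $\Ran\theta$. Then $\theta^{\mu\nu}\partial/\partial y^\nu$ at fixed $\xi$ annihilates $\omega(A(y+\xi)B(y))$, so $p\cdot b$ annihilates its Fourier transform. Since $e^{-\frac i2p\cdot b}-1$ is $p\cdot b$ times a multiplier of the Schwartz space, we get
\begin{equation}
\omega(A(x)\star B(y))=\omega(A(x)B(y)).
\label{inv}
\end{equation}
By (A1), {\it every state invariant under $\Ran\theta$ is microcausal}. The argument also applies to unbounded local fields with tempered two-point functions.

For the converse we need the Fourier components of $\omega$. Let $\Phi(P)$ be a norm-smooth function with values in some $\A(O)$ and with support in a compact set $K$. Define
\begin{equation}
I[\Phi]=\int d^4y\;\omega\big(\alpha_y(\check\Phi(y))\big),\qquad
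\check\Phi(y)=\int\frac{d^4P}{(2\pi)^4}\,e^{-iPy}\,\Phi(P).
\end{equation}
Six integrations by parts give $\|\check\Phi(y)\|\leq c_K\|\Phi\|_6(1+|y|^2)^{-3}$, where $|y|$ is the Euclidean norm and $\|\Phi\|_6$ is the supremum of the norms of the derivatives of order at most six. Thus
\begin{equation}
|I[\Phi]|\leq c'_K\,\|\Phi\|_6 .
\label{bound}
\end{equation}

For a local $Y$ and scalar $h\in C_c^\infty(\mathbb R^4)$, the distribution $h\mapsto I[hY]$ is the Fourier transform of $\omega(Y(y))$. Let $Z_n$ be a bounded sequence in a fixed $\A(O)$. Local normality and dominated convergence give
\begin{equation}
Z_n\to1\ \mbox{strongly}\quad\Longrightarrow\quad I[hZ_nY]\to I[hY].
\label{cont}
\end{equation}
We denote by $\spec\omega$ the closure of the union of the supports of the distributions $h\mapsto I[hY]$. It suffices to use smooth $Y$, since $I[hY^\rho]\to I[hY]$ in the same way. We may also translate $Y$ at will, since this only multiplies the distribution by a plane wave.

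Suppose that $\spec\omega\subset\ker\theta$, and let $v\in\Ran\theta$. Then $P\cdot v=0$ on $\spec\omega$. Hence $t\mapsto\omega(Y^\rho(tv))$ is a bounded function whose Fourier transform is supported at the origin, so it is constant. Therefore
\begin{equation}
\spec\omega\subset\ker\theta\quad\Longrightarrow\quad\mbox{$\omega$ is invariant under $\Ran\theta$.}
\label{ker}
\end{equation}

Now let $A$ and $B$ be smooth, and test Eq. (\ref{star}) with $g(\xi)\check h(y)$, where $g\in C_c^\infty$. By Eq. (\ref{b}), the transposed exponential replaces $g(\xi)$ by $g(\xi+b/2)$ under the $P$-integral that defines $\check h$. Shifting $\xi$, we obtain
$$
\int d^4\xi\,d^4y\;g(\xi)\check h(y)\,\omega(A(y+\xi)\star B(y))=\int d^4\xi\,g(\xi)\,I[h\,\alpha_{\xi-b/2}(A)\,B].
$$
The decay estimate for $\check\Phi$ justifies the order of integration. For $B(y)\star A(y+\xi)$ the last factor is $I[hB\,\alpha_{\xi+b/2}(A)]$. Both factors are continuous in $\xi$. If $A\perp B$, Eq. (\ref{mc}) holds for all $y$ and all small $\xi$. A microcausal state therefore satisfies
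\begin{equation}
I[h\,\alpha_{-b/2}(A)\,B]=I[h\,B\,\alpha_{b/2}(A)]\qquad\mbox{if }A\perp B.
\label{basic}
\end{equation}

We shall need Eq. (\ref{basic}) for operators that depend on $P$. Let $A(P)$ and $B(P)$ be finite products of smooth observables translated by affine functions of $P$. Assume that near each point of the support of $h$ they stay in two fixed double cones with spacelike separated closures. By a partition of unity we may assume that the same two double cones serve on a neighborhood of the whole support. Choose a cutoff $\chi_0$ supported in this neighborhood and equal to $1$ on the support of $h$, and write
$$
\chi_0(P)A(P)=\int d^4s\,e^{isP}A_s,\qquad \chi_0(P)B(P)=\int d^4s'\,e^{is'P}B_{s'} .
$$
The operators $A_s$ and $B_{s'}$ are smooth and $A_s\perp B_{s'}$. Their norms, and those of all their translation derivatives, decrease rapidly in $s$ and $s'$. We apply Eq. (\ref{basic}) with $h\,e^{i(s+s')P}$ in place of $h$ and integrate over $s$ and $s'$, which Eq. (\ref{bound}) permits. This proves Eq. (\ref{basic}) for $A(P)$ and $B(P)$.

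Replacing $A$ by $\alpha_{b/2}(A)$ and writing $\tau=\alpha_{b(P)}$, we arrive at
\begin{equation}
I[h\,A\,B]=I[h\,B\,\tau(A)]\qquad\mbox{if }\alpha_{b/2}(A)\perp B,
\label{rule}
\end{equation}
where the condition is understood locally uniformly in $P$, as above. The ordinary commutator of $A$ and $B$ need not vanish here. Equation (\ref{rule}) can therefore replace a product of noncommuting operators by a product of commuting ones.

\section{Microcausality for space-space noncommutativity}

Let $\omega$ be microcausal. For the moment $\theta$ is arbitrary. Let $P_0$ be a momentum for which $\theta P_0$ is spacelike, and take a wedge $R$ containing $\theta P_0$. Choose a double cone $O$ around the origin and a neighborhood $V$ of $P_0$ so small that
\begin{equation}
\overline O+b/4\subset R,\qquad\overline O-b/4\subset-R\qquad\mbox{for all }P\in V.
\end{equation}
Let $h\in C_c^\infty(V)$, and let $Y$ be a smooth observable localized in a compact subset of $-R$. We shall show that $I[hY]=0$.

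Fix an integer $k\geq0$. Since $R$ is a convex cone containing $b$, the regions $O+(k+\frac12)b$ and $O+(k+1)b$ lie in $R+(k+\frac14)b$. The regions $O,O+b,\dots,O+kb$ and the region of $Y$ lie in $-R+(k+\frac14)b$. Suppose that $A$ is localized in $O+kb$ and that $B$ is a product of observables from the latter regions. Then Eq. (\ref{rule}) applies and $\tau(A)$ commutes with $B$, so
\begin{equation}
I[hAB]=I[h\,\tau(A)B].
\label{step}
\end{equation}

Take smooth $C_1,\dots,C_N\in\A(O)$. Apply Eq. (\ref{step}) with $k=0$, $A=C_1\cdots C_{N-1}$ and $B=C_NY$. Next apply it with $k=1$, $A=\tau(C_1\cdots C_{N-2})$ and $B=\tau(C_{N-1})C_NY$, and so on. After $N-1$ steps we have
\begin{equation}
I[h\,C_1\cdots C_NY]=I[h\,\tau^{N-1}(C_1)\cdots\tau(C_{N-1})\,C_NY].
\label{chain}
\end{equation}
The factors $C_i$ on the right are at mutually spacelike positions.

Choose matrix units $e_{ij}$ in a smaller double cone, and $\rho$ such that $e_{ij}^\rho\in\A(O)$. Define
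\begin{equation}
Z=\frac12\sum_{i,j}e_{ij}^\rho\,e_{ji}^\rho,\qquad
X(P)=\frac12\sum_{i,j}\tau(e_{ij}^\rho)\,e_{ji}^\rho .
\end{equation}
We have $(e_{ji}^\rho)^*=e_{ij}^\rho$ and $\sum_{i,j}e_{ij}e_{ji}=2$. By convexity of the squared norm, for every vector $\Psi$,
$$
\sum_{i,j}\|e_{ji}^\rho\Psi\|^2\leq\int d^4x\,\rho(x)\sum_{i,j}\|\alpha_x(e_{ji})\Psi\|^2=2\|\Psi\|^2 .
$$
Thus $0\leq Z\leq1$. Moreover $Z\to1$ strongly as the support of $\rho$ shrinks.

The operator $X(P)$ is smaller. If $f_{ij}$ and $g_{ij}$ are two commuting systems of matrix units, then $\sum_{i,j}f_{ij}g_{ji}$ is self-adjoint and its square is $\sum_{i,j}f_{ii}g_{jj}=1$. The operator $2X(P)$ is an average of such unitaries, with $f_{ij}=\alpha_{x+b}(e_{ij})$ and $g_{ij}=\alpha_y(e_{ij})$. Hence
\begin{equation}
\|X(P)\|\leq\tfrac12\qquad\mbox{for }P\in V.
\end{equation}

Expand $Z^n$ and apply Eq. (\ref{chain}) with $N=2n$ to each term. This gives
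\begin{equation}
I[h\,Z^nY]=I[h\,\tau^{2n-2}(X)\cdots\tau^2(X)\,X\,Y].
\label{power}
\end{equation}
At fixed $\rho$, a $P$-derivative of order $r\leq6$ of one of the $n$ factors $\tau^{2k}(X)$ has norm $O(n^r)$. A derivative of order at most six of their product is a sum of at most $n^6$ terms. In each term at least $n-6$ factors are undifferentiated. Equation (\ref{bound}) therefore yields
\begin{equation}
|I[h\,Z^nY]|\leq c\,n^{12}\,2^{-n},\qquad n\geq1,
\label{moments}
\end{equation}
where $c$ may depend on $h$, $Y$ and $\rho$, but not on $n$.

The map $q\mapsto I[h\,q(Z)Y]$ is a bounded functional on $C[0,1]$, so it is given by a complex measure $\nu$. By Eq. (\ref{moments}), the expansion at infinity of $\int d\nu(t)/(w-t)$ converges for $|w|>\frac12$. This function thus has no jump across $(\frac12,1]$, and Stieltjes inversion shows that $\nu$ is carried by $[0,\frac12]$. For $q(t)=\max(0,2t-1)$ we obtain
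\begin{equation}
I[h\,q(Z)Y]=0 .
\end{equation}
This holds for every admissible $\rho$, and the constant $c$ has dropped out. As the support of $\rho$ shrinks, $q(Z)\to q(1)=1$ strongly. Equation (\ref{cont}) gives $I[hY]=0$. Since $V$ does not depend on $Y$, we conclude that $P_0\notin\spec\omega$.

If $\theta^{0i}=0$, every nonzero vector $\theta P$ is spacelike. Then $\spec\omega\subset\ker\theta$, and Eq. (\ref{ker}) applies.

We can also treat the covariant setting of Ref. [2], in which $\theta\neq0$ runs through a Lorentz orbit. Let ${\bf E}$ and ${\bf B}$ be the electric and magnetic parts of $\theta$. For a null vector $Q=(1,{\bf d})$ one has $(\theta Q)^2=-|{\bf E}_\perp+{\bf d}\times{\bf B}|^2$, where ${\bf E}_\perp$ is the part orthogonal to ${\bf d}$. This cannot vanish for all ${\bf d}$. So the set of $Q$ with $\theta Q$ spacelike is open, is invariant under multiplication by nonzero reals, and contains a null vector. It therefore meets every nonzero Lorentz orbit of momenta. Equivalently, for each $P\neq0$ there is a $\theta'$ in the orbit of $\theta$ with $\theta'P$ spacelike. If $\omega$ is microcausal for all these $\theta'$, then $\spec\omega=\{0\}$. Together with Eq. (\ref{inv}) we have proved the following.

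\medskip\noindent
{\bf Result 1.} {\it Assume (A1)--(A3), and let $\omega$ be any locally normal state.
\begin{itemize}
\item[(a)] If $\omega$ is microcausal, $\spec\omega$ contains no $P$ with $\theta P$ spacelike.
\item[(b)] If $\theta^{0i}=0$, then $\omega$ is microcausal if and only if it is invariant under translations in $\Ran\theta$.
\item[(c)] For any $\theta\neq0$, $\omega$ is microcausal for all Lorentz transforms of $\theta$ if and only if it is invariant under all translations.
\end{itemize}}

\section{Microcausality for time-space noncommutativity}

When $\theta P$ is timelike or null, the regions $O+kb$ are not mutually spacelike and Eq. (\ref{chain}) is not available. Some information on the dynamics is then indispensable.

To see this, take the Fock space over $L^2(\mathbb R^3)$ with trivial time translations. Let $\A(O)$ consist of all operators on the Fock space over the spatial projection of $O$. Assumptions (A1)--(A3) hold. If $\theta^{01}=-\theta^{10}$ are the only nonzero entries, the exponential in Eq. (\ref{star}) acts trivially, and every state is microcausal. We give two ways of using the dynamics. Both work for every $\theta$.

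\subsection*{A. States that approach the vacuum at infinity}

Assume that $U$ extends to a representation of the Poincar\'e group which satisfies the spectrum condition. Assume also that there is a unique vacuum vector $\Omega$, cyclic for the local observables, and call its state $\omega_0$. We say that $\omega$ approaches the vacuum if there are spatial translations $c_j$ with $|c_j|\to\infty$ such that
\begin{equation}
\omega(\alpha_{c_j}(D)\,Y)\to\omega_0(D)\,\omega(Y)\qquad\mbox{for all local $D$ and $Y$.}
\label{asym}
\end{equation}
By the cluster property [6], $\alpha_c(D)$ tends weakly to $\omega_0(D)1$ as $c$ goes to infinity in a spacelike direction. So Eq. (\ref{asym}) holds for every density matrix in the vacuum sector. It also holds for a state that agrees with the vacuum outside a bounded region and is pure, since the weak limit points of $\alpha_{c_j}(D)$ in its representation are scalars.

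Let $\omega$ be microcausal and satisfy Eq. (\ref{asym}). After passing to a subsequence, the directions of the $c_j$ converge to a unit vector ${\bf d}$. Put $R=\{{\bf x}\cdot{\bf d}>|x^0|\}$. Let $A$ and $B$ be smooth and localized in compact subsets of $R$ and $-R$, and let $Y$ be any smooth local observable.

For large $j$, the observable $Y$ is localized in $-R+c_j$, and it commutes with $\alpha_{c_j+b/2}(A)$ for all $P$ in the support of $h$. Equation (\ref{basic}) for the pair $\alpha_{c_j}(A)$, $\alpha_{c_j}(B)Y$ then reads
\begin{equation}
I[h\,\alpha_{c_j}(D(P))\,Y]=0,\qquad D(P)=\alpha_{-b/2}(A)B-B\,\alpha_{b/2}(A).
\end{equation}
The $y$-integrand is bounded by a multiple of $(1+|y|^2)^{-3}$, uniformly in $j$. By Eq. (\ref{asym}) and dominated convergence, $I[h\,\omega_0(D(P))\,Y]=0$ for all $h$ and $Y$. The smooth function $\omega_0(D(P))$ therefore vanishes on $\spec\omega$.

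Fix $P\in\spec\omega$. Given any smooth local $A$ and $B$, translate both so that $B$ lies in $-R$, and then replace $A$ by $\alpha_x(A)$ with $x$ deep inside $R$. For such $x$ the operator $\alpha_{x+b/2}(A)$ commutes with $B$, and we get
\begin{equation}
\big\langle A^*\Omega,\;U(-x)\,[U(b/2)-U(-b/2)]\,B\Omega\big\rangle=0 .
\end{equation}
By the spectrum condition, the left side is the boundary value of a function of $x$ analytic in a tube. It vanishes on an open set, so it vanishes identically [9]. Since $\Omega$ is cyclic, $U(b)=1$.

The kernel of $U$ is a closed Lorentz invariant subgroup of $\mathbb R^4$. If $b\neq0$, it contains the connected orbit of $b$. Its identity component is then a nonzero invariant subspace, hence all of $\mathbb R^4$. In that case (A1) would make the local algebras abelian, contrary to (A3). Thus $b=0$, which means that $\spec\omega\subset\ker\theta$.

Finally, if $\theta\neq0$, then $\Ran\theta$ has dimension at least two and contains a spacelike vector. By the cluster property, a density matrix in the vacuum sector which is invariant in such a direction gives the state $\omega_0$. We have obtained the following.

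\medskip\noindent
{\bf Result 2.} {\it In a Poincar\'e covariant vacuum theory as above, and for any $\theta$, a locally normal state that approaches the vacuum is microcausal if and only if it is invariant under $\Ran\theta$. For $\theta\neq0$, the vacuum is the only microcausal density matrix in the vacuum sector.}
\medskip

This proof uses Eq. (\ref{mc}) only when the two regions are arbitrarily far apart in the direction ${\bf d}$. In the vacuum sector ${\bf d}$ can be chosen freely. The last statement therefore persists if the light cone is replaced by a light wedge, or is enlarged by any finite distance.

\subsection*{B. Arbitrary states of the free scalar field}

Let $\A(O)$ be generated by the Weyl operators $W(f)=e^{i\varphi(f)}$ of the free scalar field of mass $m\geq0$, with $f$ real and supported in $O$. With $(f,g)=\langle\varphi(f)\Omega,\varphi(g)\Omega\rangle$ we have
\begin{equation}
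W(f)W(g)=e^{-i\,\Im(f,g)}\,W(f+g),\qquad\omega_0(W(f))=e^{-\|f\|^2/2}.
\label{weyl}
\end{equation}
Let $\omega$ be microcausal, and let $b_0=\theta P_0\neq0$. We shall use the fact that a wave packet of high frequency is almost unchanged by a translation along its light ray.

Choose a null vector $\ell=(1,{\bf d})$ with $\ell\cdot b_0\neq0$, and a real multiple $z$ of $\ell$ with $z\cdot b_0<-|b_0^2|$. Then $s=z+b_0/2$ and $z+b_0$ are both spacelike. Take a wedge $R$ containing $s$. Choose a double cone $O$ around the origin and a neighborhood $V$ of $P_0$ so small that, for $P\in V$,
$$
\overline O+z+b/2\subset R+s/2,\qquad\overline O\subset-R+s/2,\qquad\overline O+z+b\ \mbox{is spacelike to}\ \overline O .
$$
Let $h\in C_c^\infty(V)$. Let $Y$ be smooth, localized in a compact subset of $-R$, and spacelike to $O$. For smooth $A,B\in\A(O)$, Eq. (\ref{rule}) applied to the pair $\alpha_z(A)$, $YB$ gives
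\begin{equation}
I[h\,\alpha_z(A)\,B\,Y]=I[h\,Y\,B\,\alpha_{z+b}(A)].
\label{null}
\end{equation}

We now construct the wave packets. Let $\chi\geq0$ be a nonzero test function supported in a double cone $O_1$ with $\overline{O_1}\subset O$, and put $F_\mu(x)=\chi(x)e^{-i\mu\ell\cdot x}$. The vector $\varphi(F_\mu)\Omega$ has the wave function $\tilde\chi(p-\mu\ell)$ on the mass shell, with the measure $d^3p/((2\pi)^32p^0)$. Call its norm $r_\mu$, and call the normalized vector $\psi_\mu$.

Write ${\bf p}=\mu{\bf d}+{\bf q}$. Since $\tilde\chi$ is a Schwartz function, the region $|{\bf q}|>\mu/2$ contributes $O(\mu^{-\infty})$ to the integrals below. As $\mu\to\infty$,
$$
\mu\,r_\mu^2\to\frac1{2(2\pi)^3}\int d^3q\,|\tilde\chi({\bf d}\cdot{\bf q},{\bf q})|^2>0 .
$$
So all moments of $|{\bf q}|$ in $\psi_\mu$ are bounded uniformly for large $\mu$. For $|{\bf q}|\leq\mu/2$ we have $p^0=O(\mu)$ and
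$$
0\leq p\cdot\ell=\frac{m^2+|{\bf q}_\perp|^2}{p^0+{\bf d}\cdot{\bf p}}\leq\frac{m^2+|{\bf q}|^2}{\mu}.
$$
Since $U(x)$ multiplies the wave function by $e^{ip\cdot x}$, it follows that
\begin{equation}
\|(U(z)-1)\psi_\mu\|\leq c/\mu,\qquad\|(U(x)-1)\psi_\mu\|\leq c\mu|x|.
\label{packet}
\end{equation}
The wave function $\tilde\chi(p+\mu\ell)$ of $\varphi(\overline{F_\mu})\Omega$ has norm $O(\mu^{-\infty})$.

For a large integer $n$, take $\mu_j=jn^3$ with $j=1,\dots,n$. Define the real test functions
$$
u_j=(F_{\mu_j}+\overline{F_{\mu_j}})/r_{\mu_j},\qquad v_j=i(F_{\mu_j}-\overline{F_{\mu_j}})/r_{\mu_j}.
$$
Their one-particle vectors are $\psi_{\mu_j}$ and $i\psi_{\mu_j}$, up to $O(n^{-\infty})$. Up to the same error, the $\psi_{\mu_j}$ are supported in the disjoint balls $|{\bf p}-\mu_j{\bf d}|<n^3/2$. Hence $\Im(u_j,v_j)=1+O(n^{-\infty})$, and scalar products with different indices are $O(n^{-\infty})$.

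For each of the $3^n$ choices $w=(f_1,\dots,f_n)$ with $f_j\in\{0,u_j,v_j\}$, put
$$
A_w=W(-f_1)\cdots W(-f_n),\qquad B_w=W(f_1)\cdots W(f_n).
$$
Take $\rho(x)=n^{28}\rho_1(n^7x)$, with $\rho_1$ a fixed mollifier supported in the unit ball, and define
\begin{equation}
Z_n=3^{-n}\sum_w\alpha_z(A_w^\rho)\,B_w^\rho,\qquad
X_n(P)=3^{-n}\sum_wB_w^\rho\,\alpha_{z+b}(A_w^\rho).
\end{equation}
For large $n$, Eq. (\ref{null}) gives
\begin{equation}
I[h\,Z_nY]=I[h\,YX_n].
\label{compare}
\end{equation}

Consider first $Z_n$. Put $f=\sum_jf_j$, so that $\|f\|\leq2n$, and write $f_x$ for its translate by $x$. By Eq. (\ref{weyl}), $A_w=e^{i\epsilon}W(-f)$ and $B_w=e^{i\epsilon}W(f)$ with $\epsilon=O(n^{-\infty})$. For $|x|,|y|\leq n^{-7}$, Eq. (\ref{packet}) gives $\|f_{z+x}-f_y\|=O(n^{-2})$. It follows that $\Im(f_{z+x},f_y)=O(n^{-1})$. Therefore
$$
\omega_0\big(\alpha_{z+x}(A_w)\,\alpha_y(B_w)\big)=\exp\Big(2i\epsilon+i\,\Im(f_{z+x},f_y)-\tfrac12\|f_{z+x}-f_y\|^2\Big)\to1,
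$$
uniformly in $w$, $x$ and $y$. Since $\|Z_n\|\leq1$, we get $Z_n\Omega\to\Omega$. All the $Z_n$ lie in one local algebra, and $\Omega$ is cyclic for its commutant by the Reeh--Schlieder theorem [6]. Hence $Z_n\to1$ strongly.

In $X_n$ the two factors are spacelike separated, so the sum over $w$ factorizes:
\begin{equation}
X_n(P)=\int d^4x\,d^4y\;\rho(x-b)\,\rho(y)\prod_{j=1}^n\frac{1+S_j+T_j}{3}.
\label{Xn}
\end{equation}
Here the factors are ordered by $j$, and
$$
S_j=\alpha_y(W(u_j))\,\alpha_{z+x}(W(-u_j)),\qquad T_j=\alpha_y(W(v_j))\,\alpha_{z+x}(W(-v_j)).
$$
On the support of the integrand, these unitaries satisfy $S_jT_j=\zeta_jT_jS_j$ with $\zeta_j=e^{-4i\,\Im(u_j,v_j)}$. Since $|e^{-4i}-1|=2\sin2>1$, we have $|\zeta_j-1|\geq1$ for large $n$.

For a unit vector $\Psi$, put $\delta=\|S_j\Psi-\Psi\|+\|T_j\Psi-\Psi\|$. Both $S_jT_j\Psi$ and $T_jS_j\Psi$ are within $\delta$ of $\Psi$. So $1\leq|\zeta_j-1|\leq2\delta$, and
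$$
\|(1+S_j+T_j)\Psi\|^2=9-\|S_j\Psi-\Psi\|^2-\|T_j\Psi-\Psi\|^2-\|S_j\Psi-T_j\Psi\|^2\leq9-\tfrac18 .
$$
The product in Eq. (\ref{Xn}) thus has norm at most $(71/72)^{n/2}$. The momentum $P$ enters only through $\rho(x-b)$, so each $P$-derivative costs a factor $O(n^7)$. By Eq. (\ref{bound}),
\begin{equation}
|I[h\,YX_n]|\leq c\,n^{42}\,(71/72)^{n/2}\to0 .
\end{equation}
Equations (\ref{compare}) and (\ref{cont}) now give $I[hY]=0$. Thus $P_0\notin\spec\omega$ whenever $\theta P_0\neq0$, and Eqs. (\ref{ker}) and (\ref{inv}) complete the proof of the following statement.

\medskip\noindent
{\bf Result 3.} {\it For the free scalar field of mass $m\geq0$ and for any $\theta$, a locally normal state is microcausal if and only if it is invariant under translations in $\Ran\theta$.}

\section{Linear operators and the Feynman propagator of the Moyal star-product}

So far we have required microcausality for all local observables. We now require it only for the field
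$$
\varphi(x)=\int\frac{d^3k}{\sqrt{(2\pi)^32\varepsilon_k}}\,[a(k)e^{-ikx}+a^\dagger(k)e^{ikx}],\qquad\varepsilon_k=\sqrt{{\bf k}^2+m^2},\quad m>0,
$$
as in Ref. [5]. Let $\omega$ be a density matrix on Fock space with finite mean particle number $\bar N$, and put
$$
\gamma(k,k')=\omega(a^\dagger(k)a(k')),\qquad\kappa(k,k')=\omega(a(k)a(k')).
$$
Both kernels are square integrable. Indeed, $\gamma$ is positive with trace $\bar N$. For annihilation operators $a_j$ of an orthonormal basis and a normalized $f$, the Schwarz inequality gives $|\omega(a(f)a_j)|^2\leq(1+\bar N)\,\omega(a_j^\dagger a_j)$. Taking the supremum over $f$ and summing over $j$, we get $\|\kappa\|_2^2\leq\bar N(1+\bar N)$.

The vacuum part of the two-point function is unchanged by the star-product. In the commutator, the component $e^{ipx+iqy}$ of the normal ordered part acquires the factor $-2i\sin(\frac12p\times q)$. Thus, with $i\Delta(x-y)=[\varphi(x),\varphi(y)]$,
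\begin{equation}
\omega([\varphi(x),\varphi(y)]_\star)=i\Delta(x-y)+iC(x,y),
\end{equation}
\begin{equation}
C(x,y)=\int\frac{d^3k\,d^3k'}{(2\pi)^3}\,\frac{\sin(\frac12k\times k')}{\sqrt{\varepsilon_k\varepsilon_{k'}}}
\Big[\gamma(k,k')e^{ikx-ik'y}-\kappa(k,k')e^{-ikx-ik'y}+\mbox{c.c.}\Big].
\end{equation}
The term $C$ is a continuous function of $(x^0,y^0)$ with values in $L^2(\mathbb R^6)$. At $x^0=y^0=t$, its spatial Fourier transform is a sum of four terms, which oscillate in $t$ with the frequencies $\pm(\varepsilon_k-\varepsilon_{k'})$ and $\pm(\varepsilon_k+\varepsilon_{k'})$. These are distinct for almost all momenta, so the cross terms average to zero. Plancherel's theorem and dominated convergence give the sum rule
\begin{multline}
\lim_{T\to\infty}\frac1T\int_0^Tdt\int d^3x\,d^3y\,|C(t,{\bf x};t,{\bf y})|^2\\
=2\int d^3k\,d^3k'\,\frac{\sin^2(\frac12k\times k')}{\varepsilon_k\varepsilon_{k'}}\big(|\gamma(k,k')|^2+|\kappa(k,k')|^2\big).
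\label{sum}
\end{multline}

Suppose that the expectation value of the Moyal commutator vanishes at spacelike separation. Then $C(t,{\bf x};t,{\bf y})$ is a square integrable function supported in ${\bf x}={\bf y}$, so it is zero, and the left side of Eq. (\ref{sum}) vanishes. The same holds if we only assume vanishing for $|x^0-y^0|<|x^3-y^3|$. For $\theta\neq0$, the function $k\times k'$ is real analytic and nonconstant in $({\bf k},{\bf k}')$, so the sine is nonzero almost everywhere. It follows that $\gamma=0$, and hence $\bar N=0$.

The assumption $\bar N<\infty$ cannot be dropped. Let $\eta_1,\eta_2,\dots$ be an orthonormal basis of the one-particle space, and let $|N;\eta\rangle$ be the normalized state with $N$ quanta in the mode $\eta$. Consider the unit vector
\begin{equation}
\Psi=\sum_{j\geq1}2^{-j/2}\,|2^{j+1};\eta_j\rangle .
\end{equation}
The particle numbers of different terms differ by at least four. Therefore $\kappa=0$ and $\|a(f)\Psi\|^2=2\sum_j|\langle f,\eta_j\rangle|^2=2\|f\|^2$, that is, $\gamma=2\delta^3({\bf k}-{\bf k}')$. The two-point function of $\varphi$ in $\Psi$ is translation invariant, and $C=0$. By Result 2, other observables violate microcausality in this state. We summarize.

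\medskip\noindent
{\bf Result 4.} {\it Let $m>0$ and $\theta\neq0$. Among the density matrices on Fock space with finite mean particle number, only the vacuum gives $\omega([\varphi(x),\varphi(y)]_\star)=0$ at spacelike separation. In every other such state the mean square violation (\ref{sum}) is strictly positive. There are unit vectors of infinite mean particle number in which this commutator is causal.}
\medskip

The same criterion governs the Feynman Moyal propagator, which equals $\omega(A(x)\star B(y))$ for $x^0>y^0$ and $\omega(B(y)\star A(x))$ for $y^0>x^0$. By Eq. (\ref{inv}) it agrees with the ordinary propagator in every state invariant under $\Ran\theta$. Conversely, suppose that the two agree for all local $A$ and $B$. Replacing $A$ by its time translates gives Eq. (\ref{inv}) for all $x$ and $y$, so $\omega$ is microcausal. In the situations of Results 1(b), 2 and 3, it is then invariant under $\Ran\theta$.

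\section{Discussion}

We have shown that microcausality of Moyal commutators in a state is equivalent to homogeneity of the state in the noncommuting directions, under the conditions of Results 1--3. For example, if $\theta^{12}=-\theta^{21}$ are the only nonzero entries, a homogeneous thermal state is microcausal, and so is a flat domain wall orthogonal to the $x^3$-axis. A wall orthogonal to the $x^1$-axis is not, and neither is a crystal in the $(x^1,x^2)$-plane, whatever its lattice spacing.

The occupation number states of Ref. [5] are momentum eigenstates, so the causal expectation values found there are instances of Eq. (\ref{inv}). Diagonal matrix elements in momentum eigenstates were also used as a causality test in Refs. [10,11]. Result 4 shows that the conclusion of Ref. [5] does not extend to superpositions: in infinite volume it fails in every non-vacuum Fock state of finite mean particle number.

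Violations of microcausality have been found in several off-diagonal matrix elements of free fields. In Refs. [12,13], Chaichian {\it et al.} and Greenberg studied matrix elements of commutators involving $:\varphi\star\varphi:$ between the vacuum and two-particle states. Greenberg also observed that star commutators of ordinary local fields do not vanish as operators, while the vacuum two-point function is undeformed. In Ref. [14], Balachandran {\it et al.} found an acausal matrix element between different one-particle momenta for twisted fields. The sharpest earlier result known to us is due to Soloviev [8,15]. He proved that $\langle0|[\varphi(x),\varphi(y)]_\star|\Phi\rangle$ vanishes on no open set, for two-particle states $\Phi$ with both particles in one wave packet. These results imply that some states are not microcausal. They do not determine which ones are, and that is what Results 1--4 add.

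Several of our ingredients are known. That the twist drops out in translation invariant states, including thermal ones, appears in Refs. [8,16,17]. Reading the star-product as a momentum dependent translation is the basis of Rieffel's deformation [18] and of warped convolutions [19]. Playing the spectrum condition against vanishing on an open set, as in Sec. IV A, is the standard Reeh--Schlieder argument, and it was applied to Moyal commutators in Ref. [8]. The operator $\sum f_{ij}g_{ji}$ of Sec. III is the flip, the usual example showing that matrix multiplication is not contractive on the tensor product. To our knowledge, the norm estimates which combine Eq. (\ref{rule}) with a spacelike chain in Sec. III, and with null wave packets in Sec. IV B, are new.

Our results concern Moyal commutators of local observables of an undeformed theory. They do not cover operators such as $:\varphi\star\varphi:$, which are already nonlocal for the ordinary commutator [8]. Nor do they cover formulations in which the oscillator algebra is twisted as well [20].

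One case remains open within our setting: an interacting theory with a single fixed $\theta$ having $\theta^{0i}\neq0$, in a state that does not approach the vacuum. For it we have proved only Result 1(a), which leaves room for Fourier components with $\theta P$ timelike or null. The example at the beginning of Sec. IV shows that these cannot be excluded by (A1)--(A3) alone.

\vskip 1cm
\noindent{\large{\bf References}}
\vskip 12pt

\begin{enumerate}
\renewcommand{\labelenumi}{[\arabic{enumi}]}
\item H.S. Snyder, Phys. Rev. {\bf 71}, 38 (1947).
\item S. Doplicher, K. Fredenhagen, and J.E. Roberts, Commun. Math. Phys. {\bf 172}, 187 (1995), hep-th/0303037.
\item N. Seiberg and E. Witten, J. High Energy Phys. 09 (1999) 032, hep-th/9908142.
\item R.J. Szabo, Phys. Rep. {\bf 378}, 207 (2003), hep-th/0109162.
\item Z.Z. Ma, hep-th/0601046.
\item R. Haag, {\sl Local Quantum Physics}, 2nd ed. (Springer, 1996).
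\item H.J. Borchers, Commun. Math. Phys. {\bf 4}, 315 (1967).
\item M.A. Soloviev, Phys. Rev. D {\bf 77}, 125013 (2008), arXiv:0802.0997.
\item R.F. Streater and A.S. Wightman, {\sl PCT, Spin and Statistics, and All That} (Benjamin, 1964).
\item Z.Z. Ma, hep-th/0603054.
\item A. Tureanu, hep-th/0603219.
\item M. Chaichian, K. Nishijima, and A. Tureanu, Phys. Lett. B {\bf 568}, 146 (2003), hep-th/0209008.
\item O.W. Greenberg, Phys. Rev. D {\bf 73}, 045014 (2006), hep-th/0508057.
\item A.P. Balachandran, T.R. Govindarajan, G. Mangano, A. Pinzul, B.A. Qureshi, and S. Vaidya, hep-th/0608179.
\item M.A. Soloviev, arXiv:1012.3536.
\item H. Grosse and G. Lechner, J. High Energy Phys. 09 (2008) 131, arXiv:0808.3459.
\item G. Lechner and J. Schlemmer, arXiv:1503.01639.
\item M.A. Rieffel, Mem. Amer. Math. Soc. {\bf 106}, no. 506 (1993).
\item D. Buchholz, G. Lechner, and S.J. Summers, Commun. Math. Phys. {\bf 304}, 95 (2011), arXiv:1005.2656.
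\item G. Fiore and J. Wess, Phys. Rev. D {\bf 75}, 105022 (2007), hep-th/0701078.
\end{enumerate}

\end{document}
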